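\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Monge-Amp\`ere system in lower codimension]
{Full flexibility of the Monge-Amp\`ere system in codimension $\frac{3}{16}d^2+O(d^{3/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Monge-Amp\`ere system in dimension $d$ is flexible in $\C^{1,\alpha}$ for all $\alpha<1$ once the codimension is at least $\lfloor (d+1)^2/4\rfloor$, and also once it is at least an explicit number of size $\frac3{16}d^2+O(d^{3/2})$. The lowest codimension known before was $(d^2-d+2)/2$, due to Cao, Hirsch, Inauen and Lewicka. For H\"older data we reach the endpoint exponent, which is optimal. When $\alpha<1$ is fixed, a codimension linear in $d$ is enough: $d$ if $\alpha<1/2$, and $16d/(1-\alpha)$ in general. In the opposite direction, full flexibility fails in codimensions below $\lfloor d/2\rfloor$.
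\end{abstract}

\maketitle

\section{Introduction}

This paper lowers the codimension in which the Monge-Amp\`ere system is known to be {\em fully flexible}. For a dimension $d\geq 2$, put:
$$k_d\doteq\min\Big\{\Big\lfloor\frac{(d+1)^2}{4}\Big\rfloor,\; 3\nu^4+4\nu^3+18\nu^2\Big\}
\quad\mbox{where}\quad \nu\doteq\Big\lceil\frac{\sqrt d}{2}\Big\rceil .$$
Thus $k_d=\frac{3}{16}d^2+O(d^{3/2})$. This should be compared with the codimension $\bar d=d_*-d+1$ of \cite{CHIL}, where $d_*=d(d+1)/2$. We have $k_d=\bar d$ for $d=2,3$, and $k_d<\bar d$ for every $d\geq 4$. For example, when $d=4,5,10$, the values $\bar d=7,11,46$ drop to $k_d=6,9,30$. Our main result is:

\begin{theorem}\label{th_main}
Let $\omega\subset\R^d$ be open and bounded, and let $k\geq k_d$. Suppose that $v\in\C^1(\bar\omega,\R^k)$, $w\in\C^1(\bar\omega,\R^d)$ and $A\in\C^{r,\beta}(\bar\omega,\R^{d\times d}_\sym)$ satisfy the matrix inequality:
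$$\frac12(\nabla v)^T\nabla v+\sym\nabla w<A\quad\mbox{in }\bar\omega .$$
Let $\epsilon>0$, and let:
\begin{equation}\label{range}
0<\alpha<1,\qquad \alpha\leq\frac{r+\beta}{2}.
\end{equation}
Then there are $\tilde v\in\C^{1,\alpha}(\bar\omega,\R^k)$ and $\tilde w\in\C^{1,\alpha}(\bar\omega,\R^d)$ with $\|\tilde v-v\|_0+\|\tilde w-w\|_0\leq\epsilon$ and:
\begin{equation}\label{VK}
\frac12(\nabla\tilde v)^T\nabla\tilde v+\sym\nabla\tilde w=A\quad\mbox{in }\bar\omega .
\end{equation}
\end{theorem}

\noindent Equality is allowed in the second condition of (\ref{range}), whereas in \cite[Theorem 1.1]{CHIL} that inequality is strict. If the exponent is fixed in advance, the codimension can be taken linear in $d$:

\begin{theorem}\label{th_linear}
For $\alpha$ as in (\ref{range}), Theorem \ref{th_main} remains true when the hypothesis $k\geq k_d$ is replaced by either of the following:
\begin{itemize}
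\item[(i)] $k\geq d$ and $\alpha<1/2$;
\item[(ii)] $k\geq 4Nd$ and $\alpha<N/(N+4)$, for some integer $N\geq1$.
\end{itemize}
In particular, it is true whenever $k\geq 16d/(1-\alpha)$.
\end{theorem}

\noindent The next statement limits how far such results can go.

\begin{theorem}\label{th_obstr}
\begin{itemize}
\item[(i)] If $2k+2\leq d$, there is a quadratic polynomial $A$ such that, for $\alpha>\frac{2k+1}{2k+2}$, the system (\ref{VK}) has no $\C^{1,\alpha}$ solution on any nonempty open set.
\item[(ii)] If $r+\beta<2$, there is $A\in\C^{r,\beta}_{loc}$ such that, for $\alpha>\frac{r+\beta}{2}$ and any $k$, the system (\ref{VK}) has no $\C^{1,\alpha}$ solution near the origin.
\end{itemize}
\end{theorem}

\noindent Every $v\in\C^1$ is part of a strict subsolution: take $w=-cx$ with $c$ large. Hence (ii) shows that the range (\ref{range}) is optimal when $r+\beta<2$. Part (i) shows that the least codimension of full flexibility lies between $\lfloor d/2\rfloor$ and $k_d$. We have not determined this number, and we do not know whether it grows linearly or quadratically in $d$.

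\medskip

\noindent The von K\'arm\'an system (\ref{VK}) is the weak form, introduced in \cite{Lew}, of the Monge-Amp\`ere system:
\begin{equation}\label{MA}
\mathfrak{Det}\,\nabla^2v\doteq\big[\langle\partial_{is}v,\partial_{jt}v\rangle-\langle\partial_{it}v,\partial_{js}v\rangle\big]_{i,j,s,t=1\ldots d}=F,
\end{equation}
where $F_{ij,st}=\partial_{it}A_{js}+\partial_{js}A_{it}-\partial_{is}A_{jt}-\partial_{jt}A_{is}$. It describes isometric immersions into $\R^{d+k}$ to leading order near a flat one. Call $v$ a weak solution of (\ref{MA}) if it solves (\ref{VK}) together with some $w$. Taking $w=-cx$ as above, we get:

\begin{corollary}
Let $F$ be associated with $A\in\C^{1,1}(\bar\omega,\R^{d\times d}_\sym)$, let $0<\alpha<1$ and let $k\geq\min\{k_d,16d/(1-\alpha)\}$. Then the weak solutions of (\ref{MA}) in $\C^{1,\alpha}(\bar\omega,\R^k)$ are dense in $\C^0(\bar\omega,\R^k)$.
\end{corollary}

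\subsection{Comparison with the literature}
The subject begins with the $\C^1$ isometric immersions of Nash and Kuiper \cite{Nash,Kuiper}. K\"all\'en \cite{Kallen} reached all $\alpha<\min\{(r+\beta)/2,1\}$ in large codimension. In codimension one, the exponent $1/(1+2d_*)$ of \cite{CDS} was raised to $1/(d^2-d+1)$ by Cao, Hirsch and Inauen \cite{CHI2}, and to $1/(2d-1)$ by Inauen \cite{In}. For general $k$ the known exponent is $1/(1+2d_*/k)$, see \cite{LL}. For $k=d\geq3$ the known exponents are of order $1/d$, see \cite{Zhao}.

\medskip

\noindent Convex integration for (\ref{MA}) was started by Lewicka and Pakzad \cite{LP}, for $d=2$ and $k=1$. Lewicka \cite{Lew} obtained the exponent $1/(1+2d_*/k)$ in general, and full flexibility for $k\geq 2d_*$. Inauen and Lewicka \cite{IL} proved full flexibility for $d=k=2$; see \cite{Lew2} for the corresponding immersions. The work closest to ours is that of Cao, Hirsch, Inauen and Lewicka \cite{CHIL}, who extended \cite{IL} to $k=\bar d$. According to the recent overview in \cite{IL2}, this is the best result so far. To our knowledge, no positive exponent independent of $d$ was known for $k=O(d)$.

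The paper \cite{IL2} also transfers stage constructions from (\ref{VK}) to isometric immersions. This needs bounds on $w$ that we do not track, so our results concern (\ref{VK}) and (\ref{MA}) only.

\subsection{Overview of the strategy of proofs}
We write $Q(v)\doteq\frac12(\nabla v)^T\nabla v$. For matrix fields on $\R^d$, the relation $B\simeq B'$ means that $B-B'=\sym\nabla w$ for some smooth $w$, with no bound imposed on $w$. In particular, constant matrices are $\simeq0$. The field $w$ will be recovered at the very end from Korn's inequality. The core of the paper is the following {\em stage}.

\begin{theorem}\label{th_stage}
Let $k$ and $\gamma>0$ satisfy one of the following conditions:
$$\mbox{\rm(a) } k\geq k_d,\ \gamma<1;\qquad \mbox{\rm(b) } k\geq d,\ \gamma<\tfrac12;\qquad \mbox{\rm(c) } k\geq4Nd,\ \gamma=\tfrac{N}{N+4}.$$
Let $v:\R^d\to\R^k$ and $D:\R^d\to\R^{d\times d}_\sym$ be smooth, with:
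\begin{equation}\label{normal}
\|\nabla^{m+2}v\|_0+\|\nabla^mD\|_0\leq C_m\quad\mbox{for all } m\geq0.
\end{equation}
Then for every $\mu\geq\mu_0$ there are smooth fields $\phi$ and $F$ such that:
$$D+Q(v)-Q(v+\phi)\simeq F,\qquad\|\phi\|_2\leq C\mu^{1-\gamma},\qquad\|F\|_0\leq C\mu^{-2\gamma}.$$
The constants $\mu_0$ and $C$ depend only on $d,k,\gamma$ and on the sequence $(C_m)$.
\end{theorem}

\noindent In \cite{CHIL}, one codimension removes one row of the defect, and each remaining entry receives a codimension of its own. We use many row removals at once. The new point is that each of them works in its own anisotropic rescaling of $\R^d$, described by a vector of weights. A row removal leaves errors in the other rows. If the weights are well chosen, such an error is an admissible input, at a higher frequency, for a different codimension. Only the errors that cannot be passed on in this way need codimensions of their own.

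With weights given by the distance in a complete bipartite graph, $d$ codimensions dispose of the diagonal and of a whole off-diagonal block of $\lfloor d^2/4\rfloor$ entries. This gives $d_*-\lfloor d^2/4\rfloor=\lfloor(d+1)^2/4\rfloor$. Four such systems, placed around a cycle, allow one codimension to serve two entries, and this gives the constant $3/16$. Case (c) rests on a separate idea: the off-diagonal part of the defect is concentrated on slabs, so that few directions are active at each point.

Several tools are borrowed. The row removal combines K\"all\'en's iteration \cite{Kallen} with the integration by parts of \cite{CHI2}; the grouping of directions by rows is used in \cite{In}. The cancellation between corrugations with a common direction is that of \cite{IL,CHIL}. The labelling in Lemma \ref{lem_weights}(iii) is a simple decomposition of a dense graph into induced matchings, in the spirit of \cite{AMS}. Case (c) uses Nash's spirals \cite{Nash}, and disjoint supports as in the Mikado flows of \cite{DS}. Theorem \ref{th_obstr}(i) is an analogue of the classical obstruction given by Pontryagin forms \cite{CS}.

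\subsection{Organization of the paper and notation}
Section \ref{sec_prep} contains the row removal. Cases (a) and (b) of Theorem \ref{th_stage} are proved in Section \ref{sec_stage}, and case (c) in Section \ref{sec_slabs}. Section \ref{sec_NK} deduces Theorems \ref{th_main} and \ref{th_linear}, and Section \ref{sec_obstr} proves Theorem \ref{th_obstr}.

\medskip

\noindent Functions on $\bar\omega$ are restrictions of functions of the same class on $\R^d$; here $r\geq0$ is an integer and $\beta\in(0,1]$. The $\C^m$ norm is $\|\cdot\|_m$, and the H\"older seminorm is $[\cdot]_\alpha$. We set $a\odot b=\sym(a\otimes b)$ and $x_+=\max\{x,0\}$, and $\ii$ is the imaginary unit.

In Sections \ref{sec_prep}--\ref{sec_slabs} all fields are smooth on $\R^d$, and each statement involves one large parameter. An estimate $X\lesssim Y$ that contains the order $m$ is asserted for all $m\geq0$. It means $X\leq CY$, where $C$ may depend on $m$, on the fixed parameters and on the constants in the hypotheses, but not on the large parameter. The threshold for the large parameter depends only on the fixed parameters and on the constants in the hypotheses.

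\section{The preparatory statements}\label{sec_prep}

We begin with the usual estimates for mollification; see \cite[Lemma 1]{CDS}.

\begin{lemma}\label{lem_moll}
Let $f_l$ denote the convolution of $f$ with a standard radial mollifier at scale $l\leq1$. For $m\geq0$, $r\in\{0,1\}$ and $\alpha,\beta\in(0,1]$:
\begin{gather*}
\|\nabla^mf_l\|_0\leq Cl^{-m}\|f\|_0,\qquad\|f-f_l\|_0\leq Cl^{r+\beta}[\nabla^rf]_\beta,\\
\|\nabla^m((fg)_l-f_lg_l)\|_0\leq Cl^{2\alpha-m}[f]_\alpha[g]_\alpha .
\end{gather*}
\end{lemma}

\noindent The following identities hold for real or complex fields.

\begin{lemma}
Let $f,g,a,b$ be functions and $W$ a vector field. Let $\eta\in\R^d$ and $t=\langle\eta,x\rangle$. Then:
\begin{gather}
\nabla f\odot\nabla g\simeq-f\nabla^2g\simeq-g\nabla^2f,\label{id1}\\
e^{\ii\lambda t}\,\eta\odot W\simeq\frac{\ii}{\lambda}e^{\ii\lambda t}\,\sym\nabla W\qquad\mbox{if }\lambda\neq0.\label{id2}
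\end{gather}
Moreover, if $\Lambda=\lambda+\lambda'\neq0$, then:
\begin{equation}\label{id3}
\nabla(ae^{\ii\lambda t})\odot\nabla(be^{\ii\lambda't})\simeq-\frac{e^{\ii\Lambda t}}{\Lambda^2}\big(\lambda^2a\nabla^2b-2\lambda\lambda'\,\nabla a\odot\nabla b+\lambda'^2b\nabla^2a\big).
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{id1}) and (\ref{id2}), expand $\sym\nabla(f\nabla g)$ and $\sym\nabla(e^{\ii\lambda t}W)$. The left hand side of (\ref{id3}) equals:
$$e^{\ii\Lambda t}\big(-\lambda\lambda'ab\,\eta\otimes\eta+\ii\,\eta\odot(\lambda a\nabla b+\lambda'b\nabla a)+\nabla a\odot\nabla b\big).$$
Apply (\ref{id2}) twice to the first term and once to the second. The result is:
$$e^{\ii\Lambda t}\Big(\frac{\lambda\lambda'}{\Lambda^2}\nabla^2(ab)-\frac\lambda\Lambda a\nabla^2b-\frac{\lambda'}\Lambda b\nabla^2a\Big),$$
which is the right hand side of (\ref{id3}).
\end{proof}

\noindent We will use that $Q(v)=\sum_nQ(v^n)$ is a sum over the components, and that by (\ref{id1}):
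\begin{equation}\label{incr}
Q(v+\phi)-Q(v)\simeq Q(\phi)-\sum_n\phi^n\nabla^2v^n .
\end{equation}
The next lemma removes one row of the defect, to any order, with one codimension. It is a variant of the constructions in \cite{CHI2,CHIL}.

\begin{lemma}\label{lem_row}
Fix $i\in\{1,\ldots,d\}$ and $N\geq1$. Let a scalar function $u$ and a symmetric matrix field $D$ satisfy $\|\nabla^{m+2}u\|_0+\|\nabla^mD\|_0\lesssim1$. For large $\sigma$ there are a function $\phi$ and symmetric matrix fields $E,F$ with:
\begin{equation}\label{row}
D+Q(u)-Q(u+\phi)\simeq E+F,\qquad Ee_i=0,
\end{equation}
$$\|\nabla^m\phi\|_0\lesssim\sigma^{m-1},\qquad\|\nabla^mE\|_0\lesssim\sigma^m,\qquad\|\nabla^mF\|_0\lesssim\sigma^{m-N}.$$
\end{lemma}

\begin{proof}
We may take $i=1$. Let $\xi_1=e_1$ and $\xi_j=je_1+e_j$ for $j\geq2$. We look for $\phi$ of the form:
$$\phi=\frac2\sigma\sum_{j=1}^da_j\sin(\sigma\langle\xi_j,x\rangle),\qquad\|\nabla^ma_j\|_0\lesssim1.$$
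Expanding into exponentials gives:
\begin{equation}\label{expand}
Q(\phi)-\phi\nabla^2u=\sum_j\Big(a_j^2\,\xi_j\otimes\xi_j+\frac{\nabla a_j\otimes\nabla a_j}{\sigma^2}\Big)+\sum_\zeta e^{\ii\sigma\langle\zeta,x\rangle}B_\zeta ,
\end{equation}
with $\|\nabla^mB_\zeta\|_0\lesssim1$. Here $\zeta$ runs over the nonzero vectors of the form $\pm\xi_j$ or $\pm\xi_j\pm\xi_{j'}$. All of them have $\zeta_1\neq0$.

\smallskip

{\bf 1. (The amplitudes)} Define linear forms $\Lambda_j$ by $z=\sum_j\Lambda_j(z)\,j\xi_j$. Put $P(a)=\sum_j\partial_1a_j\nabla a_j$ and $c=2+\max_j\|\Lambda_j(De_1)\|_0$. Starting from $a^{(0)}=0$, let:
$$a_j^{(l+1)}=\Big(c+\Lambda_j\big(De_1-\sigma^{-2}P(a^{(l)})\big)\Big)^{1/2}\qquad\mbox{for } l=0\ldots N-1.$$
By induction on $l$, for large $\sigma$ the radicands are at least $1$ and $\|\nabla^ma^{(l+1)}\|_0\lesssim1$. For $l\geq1$ we have:
$$(a_j^{(l+1)})^2-(a_j^{(l)})^2=-\sigma^{-2}\Lambda_j\big(P(a^{(l)})-P(a^{(l-1)})\big),$$
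so a second induction gives $\|\nabla^m(a^{(l+1)}-a^{(l)})\|_0\lesssim\sigma^{-2l}$. Take $a=a^{(N)}$. Let $G$ be $D+c\sum_j\xi_j\otimes\xi_j$ minus the first sum in (\ref{expand}). Then $\|\nabla^mG\|_0\lesssim1$, and:
$$Ge_1=\sigma^{-2}\big(P(a^{(N-1)})-P(a^{(N)})\big),\qquad\mbox{so}\quad\|\nabla^m(Ge_1)\|_0\lesssim\sigma^{-2N}.$$
We put the first row and column of $G$ into $F$, and the rest of $G$ into $E$.

\smallskip

{\bf 2. (The oscillating terms)} Since $\zeta_1\neq0$, the map $W\mapsto(\zeta\odot W)e_1=\frac12(\zeta_1W+W_1\zeta)$ is invertible. So every symmetric $B$ splits linearly as $B=\zeta\odot W(B)+\Pi(B)$, with $\Pi(B)e_1=0$. By (\ref{id2}):
$$e^{\ii\sigma\langle\zeta,x\rangle}B\simeq e^{\ii\sigma\langle\zeta,x\rangle}\Big(\Pi(B)+\frac{\ii}{\sigma}\,\sym\nabla W(B)\Big).$$
Apply this to $B=-B_\zeta$, and repeat it on the last term, $N$ times in all. The real parts of the $\Pi$ terms go into $E$. The real part of the remainder carries the factor $\sigma^{-N}$ and goes into $F$. In view of (\ref{incr}), this proves (\ref{row}) and the bounds.
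\end{proof}

\noindent We now rescale each coordinate separately. Let $R$ be a large parameter, $h\in\Z^d$ and $p,f\in\R$. We write $B\in\mathcal{B}_h(p,f)$ if, for all $s,t$ and all multi-indices $\mathbf m$:
$$\|\partial^{\mathbf m}B_{st}\|_0\lesssim R^{\,p+h_s+h_t+\sum_jm_j(h_j+f)}.$$
These classes increase with $p$ and with $f$.

\begin{corollary}\label{cor_row}
Fix $i$, $N$ and $\varepsilon>0$. Let $\nabla^2u\in\mathcal{B}_h(g,f)$ and $D\in\mathcal{B}_h(p,f)$, where $p=2g-2f$. For large $R$ there are $\phi,E,F$ satisfying (\ref{row}), with:
$$\|\partial^{\mathbf m}\phi\|_0\lesssim R^{\,g-2f-\varepsilon+\sum_jm_j(h_j+f+\varepsilon)},\qquad E\in\mathcal{B}_h(p,f+\varepsilon),\qquad F\in\mathcal{B}_h(p-N,f+\varepsilon).$$
In particular, $\nabla^2\phi\in\mathcal{B}_h(g+\varepsilon,f+\varepsilon)$.
\end{corollary}

\begin{proof}
Let $L=\mathrm{diag}(R^{h_j+f})$ and $\kappa=R^{g-2f}$. Write $u(x)=\kappa u'(Lx)$ and $D(x)=\kappa^2LD'(Lx)L$. Then $u'$ and $D'$ satisfy the hypotheses of Lemma \ref{lem_row}. This change of variables respects $Q$, the relation $\simeq$ and the condition $Ee_i=0$. Apply the lemma with $\sigma=R^\varepsilon$ and with $\lceil N/\varepsilon\rceil$ in place of $N$, and scale back.
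\end{proof}

\section{The stage construction and a proof of Theorem \ref{th_stage}(a),(b)}\label{sec_stage}

The combinatorial content of the construction is isolated in the following notion.

\begin{definition}\label{def_w}
A {\em weight system} consists of a finite set $\mathcal{E}\subset\R^d$ of directions, a finite nonempty set $\mathcal{N}$ and, for each $n\in\mathcal{N}$, a row index $i_n$ and a vector $h^n\in\Z^d$ with nonpositive entries. Its {\em size} is $|\mathcal{N}|+|\mathcal{E}|$. We set $T=\mathrm{span}\{\eta\otimes\eta;\ \eta\in\mathcal{E}\}$.

The system has {\em loss} $\theta\in[0,1)$ if the following holds for all $n\in\mathcal{N}$ and all $s,t\neq i_n$. Modulo $T$, the matrix $e_s\odot e_t$ is a linear combination of matrices $e_{s'}\odot e_{t'}$, each of which has a {\em recipient} $n'\in\mathcal{N}$ and an integer {\em delay} $\ell\geq1$ such that:
\begin{equation}\label{pass}
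\max_j\,(h^n_j-h^{n'}_j)\leq\ell,\qquad h^n_s+h^n_t\leq h^{n'}_{s'}+h^{n'}_{t'}-2(1-\theta)\ell .
\end{equation}
\end{definition}

\begin{lemma}\label{lem_weights}
There exist weight systems:
\begin{itemize}
\item[(i)] of size $d$ and loss $1/2$;
\item[(ii)] of size $\lfloor(d+1)^2/4\rfloor$ and loss $0$;
\item[(iii)] of size $3\nu^4+4\nu^3+18\nu^2$ and arbitrarily small loss, when $d=4\nu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Unless stated otherwise, we take $(s',t')=(s,t)$ and $\ell=1$.

\smallskip

{\bf 1. (Proof of (i))} Let $\mathcal{E}=\emptyset$, $\mathcal{N}=\{1,\ldots,d\}$ and $i_n=n$. Let $h^n_n=0$, and $h^n_s=-1$ for $s\neq n$. For $s,t\neq n$ choose $n'=s$. Then $h^n_s+h^n_t=-2$ and $h^{n'}_s+h^{n'}_t\geq-1$, so (\ref{pass}) holds with $\theta=1/2$.

\smallskip

{\bf 2. (Proof of (ii))} Split $\{1,\ldots,d\}$ into two {\em sides}, of cardinalities $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Let $\dist$ be the distance in the complete bipartite graph. It equals $1$ between opposite sides, and $2$ between distinct points of the same side. Put:
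$$\mathcal{N}=\{1,\ldots,d\},\qquad i_n=n,\qquad h^n_s=-\dist(n,s),$$
and let $\mathcal{E}$ consist of the vectors $e_s+e_t$ with $s<t$ on the same side. The size is $d_*-\lfloor d^2/4\rfloor=\lfloor(d+1)^2/4\rfloor$. All recipients will lie on the side opposite to $n$, so the first condition in (\ref{pass}) is the triangle inequality. Let $s,t\neq n$.
\begin{itemize}
\item If $s$ is opposite to $n$ and $t$ is not, take $n'=s$. The two sums of weights in (\ref{pass}) are $-3$ and $-1$.
\item If $s$ and $t$ are on the side of $n$, take any $n'$ opposite to $n$. The sums are $-4$ and $-2$.
\item If $s$ and $t$ are opposite to $n$, then modulo $T$ the matrix $e_s\odot e_t$ is a combination of $e_s\otimes e_s$ and $e_t\otimes e_t$. Take the recipients $s$ and $t$, respectively. The sums are $-2$ and $0$.
\end{itemize}
In each case (\ref{pass}) holds with $\theta=0$.

\smallskip

{\bf 3. (The directions in (iii))} Label the coordinates by triples $(c,x,y)\in\Z_4\times\{1,\ldots,\nu\}^2$, and let $V_c$ be the set of labels with first entry $c$. Into $\mathcal{E}$ we put all $e_s$, and all $e_s+e_t$ with $s\neq t$ in the same $V_c$. Next, for each $(x,y,x',y')$ we consider the quadrilateral:
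$$s_0=(0,x,y),\quad s_1=(1,x',y),\quad s_2=(2,x',y'),\quad s_3=(3,x,y'),$$
and we put into $\mathcal{E}$ the four vectors $e_{s_c}+e_{s_{c+1}}$ and the vector $e_{s_0}+e_{s_1}+e_{s_2}+e_{s_3}$. Each edge $(s_c,s_{c+1})$ depends on only three of the four parameters. Hence:
$$|\mathcal{E}|=2\nu^2(\nu^2+1)+4\nu^3+\nu^4 .$$
The space $T$ contains $e_s\odot e_t$ whenever $s,t$ lie in the same $V_c$. It also contains $e_{s_0}\odot e_{s_2}+e_{s_1}\odot e_{s_3}$ for each quadrilateral. Either diagonal can be prescribed arbitrarily, so for all $c\in\Z_4$:
\begin{equation}\label{twist}
\forall(s,t)\in V_{c-1}\times V_{c+1}\quad\exists(s',t')\in V_c\times V_{c+2}\qquad e_s\odot e_t+e_{s'}\odot e_{t'}\in T.
\end{equation}

\smallskip

{\bf 4. (The weights in (iii))} Fix an integer $L\geq3$. Let $\rho_c$ take the values $0,L,2L-1,L$ on $V_c,V_{c+1},V_{c+2},V_{c+3}$, respectively. Let $\dist_c$ be the bipartite distance whose sides are $V_c$ and its complement. Let $\mathcal{N}$ be the set of pairs $(c,j)$, where $c\in\Z_4$ and $j$ is a coordinate label, and put:
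$$i_{(c,j)}=j,\qquad h^{(c,j)}_s=-\rho_c(s)-\dist_c(j,s).$$
Since $|\mathcal{N}|=16\nu^2$, the size is as claimed. The weights and (\ref{twist}) are cyclically symmetric, so it suffices to consider $n=(0,j)$. Let $s,t\neq j$. Up to exchanging $s$ and $t$, there are four cases.
\begin{itemize}
\item If $s,t\in V_0$, then $e_s\odot e_t\in T$.
\item Let $s\in V_0$ and $t\notin V_0$. Let $j'$ be the one of $s,t$ with $\dist_0(j,j')=1$, and take $n'=(0,j')$. The sums in (\ref{pass}) are $-\rho_0(t)-3$ and $-\rho_0(t)-1$.
\item Let $s\in V_3$ and $t\in V_1$, and take $(s',t')\in V_0\times V_2$ from (\ref{twist}). Let $j'$ be the one of $s',t'$ with $\dist_0(j,j')=1$, and take $n'=(0,j')$. Then $h^n_s+h^n_t\leq-2L-2$, while $h^{n'}_{s'}+h^{n'}_{t'}=-2L$.
\item If $s,t\in V_1\cup V_2$, take $n'=(1,j)$ and $\ell=L+1$. We have $|\dist_0-\dist_1|\leq1$ and $|\rho_0-\rho_1|\leq L$ everywhere, and $\rho_0-\rho_1\geq L-1$ on $V_1\cup V_2$. This gives the first condition in (\ref{pass}), and $h^n_s+h^n_t\leq h^{n'}_s+h^{n'}_t-2(L-2)$. If $s,t\in V_2\cup V_3$, argue in the same way with $n'=(3,j)$.
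\end{itemize}
Thus the system has loss $3/(L+1)$, and $L$ is arbitrary.
\end{proof}

\noindent The codimensions indexed by $\mathcal{N}$ suffice to remove the defect modulo $T$. It is essential that the part left in $T$ has good bounds up to the second derivatives.

\begin{proposition}\label{prop_modT}
Fix a weight system with loss $\theta$, and $\vartheta\in(\theta,1)$. Let $u:\R^d\to\R^{\mathcal{N}}$ and $D$ satisfy $\|\nabla^{m+2}u\|_0+\|\nabla^mD\|_0\lesssim1$. For large $\tau$ there are $\phi$, $(b_\eta)_{\eta\in\mathcal{E}}$ and $F$ with:
$$D+Q(u)-Q(u+\phi)\simeq\sum_{\eta\in\mathcal{E}}b_\eta\,\eta\otimes\eta+F,$$
$$\|\nabla^m\phi\|_0\lesssim\tau^{\vartheta+(m-2)_+},\qquad\|\nabla^mb_\eta\|_0\lesssim\tau^{2\vartheta+(m-2)_+},\qquad\|\nabla^mF\|_0\lesssim\tau^{2\vartheta-2+m}.$$
\end{proposition}

\begin{proof}
{\bf 1. (The parameters)} Fix the decompositions, recipients and delays of Definition \ref{def_w}. Let the integer $H\geq1$ bound all $|h^n_j|$ and all delays. For an integer $K\geq1$ put $\varepsilon=1/K$ and:
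$$f_q=H+(1+\varepsilon)q,\qquad g_q=2H+(\theta+\varepsilon)q,\qquad p_q=2g_q-2f_q=2H-2(1-\theta)q.$$
Define $R$ by $\tau=R^{f_{K+H}}$. As $K\to\infty$ we have $f_{K+H}/K\to1$, $g_K/K\to\theta$ and $p_K/K\to2\theta-2$. We may therefore fix $K$ so that:
\begin{equation}\label{K}
R^{g_K}\leq\tau^\vartheta,\qquad R^{p_K}\leq\tau^{2\vartheta-2}.
\end{equation}

\smallskip

{\bf 2. (Setting up the induction)} At each time $q=0\ldots K$ we will have a field $u_q$ and a decomposition:
\begin{equation}\label{book}
D+Q(u)-Q(u_q)\simeq\sum_{n\in\mathcal{N}}\ \sum_{q\leq q'<K+H}D^n_{q'}+\sum_{\eta\in\mathcal{E}}b_\eta\,\eta\otimes\eta+F',
\end{equation}
whose terms are updated as $q$ increases. We require that:
\begin{equation}\label{hyp}
\nabla^2u^n_q\in\mathcal{B}_{h^n}(g_q,f_q),\qquad D^n_{q'}\in\mathcal{B}_{h^n}(p_{q'},f_{q'}).
\end{equation}
At $q=0$ take $u_0=u$, let $D^n_0=D$ for one $n$, and let all other terms vanish. Then (\ref{hyp}) holds, because $f_0=H$ and $g_0=p_0=2H$.

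\smallskip

{\bf 3. (Removing rows and passing on the errors)} Let $q<K$. For each $n$, apply Corollary \ref{cor_row} to $u^n_q$ and $D^n_q$, with $i=i_n$ and $N=2K$. Call the outputs $\phi^n_q$, $E$ and $F^n_q$. Put $u^n_{q+1}=u^n_q+\phi^n_q$; its Hessian belongs to $\mathcal{B}_{h^n}(g_{q+1},f_{q+1})$. Add $F^n_q$ to $F'$.

Write $E=\sum_{s,t\neq i_n}E_{st}\,e_s\odot e_t$, and decompose each $e_s\odot e_t$ as in Definition \ref{def_w}. The parts in $T$ add constant multiples of $E_{st}$ to the $b_\eta$. Every other part is a constant multiple of $E_{st}\,e_{s'}\odot e_{t'}$, with a recipient $n'$ and a delay $\ell$. By (\ref{pass}):
$$p_q+h^n_s+h^n_t\leq p_{q+\ell}+h^{n'}_{s'}+h^{n'}_{t'},\qquad h^n_j+f_q+\varepsilon\leq h^{n'}_j+f_{q+\ell}\quad\mbox{for all } j.$$
Since $E\in\mathcal{B}_{h^n}(p_q,f_q+\varepsilon)$, this part belongs to $\mathcal{B}_{h^{n'}}(p_{q+\ell},f_{q+\ell})$. We add it to $D^{n'}_{q+\ell}$. This gives (\ref{book}) and (\ref{hyp}) at time $q+1$.

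\smallskip

{\bf 4. (The final bounds)} Put $\phi=u_K-u$. Let $F$ be the sum of $F'$ and the remaining pieces $D^n_{q'}$, $q'\geq K$. All weights are nonpositive, and $1\leq R^{f_q+\varepsilon}\leq\tau$ for $q<K$. Hence the terms created at time $q$ satisfy:
\begin{align*}
\|\nabla^m\phi^n_q\|_0&\lesssim R^{\,g_q+\varepsilon+(m-2)(f_q+\varepsilon)}\leq R^{g_K}\tau^{(m-2)_+},\\
\|\nabla^mE\|_0&\lesssim R^{\,2(g_q+\varepsilon)+(m-2)(f_q+\varepsilon)}\leq R^{2g_K}\tau^{(m-2)_+}.
\end{align*}
Since $p_q-2K\leq p_K$, we also have $\|\nabla^mF\|_0\lesssim R^{p_K}\tau^m$. The claim follows from (\ref{K}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th_stage}(a),(b).}

{\bf 1. (Reductions)} If the stage holds in codimension $k$, it holds in all larger codimensions, since the extra components may be left unchanged. If it holds in dimension $d'>d$, it holds in dimension $d$. Indeed, extend $v$ and $D$ independently of the new variables, with zero new entries in $D$, and restrict the output to a slice. By Lemma \ref{lem_weights}, it is thus enough to prove the stage when $k$ is the size of a weight system with loss $\theta<1-\gamma$.

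Fix $\vartheta>\theta$ and an integer $P$ with $\vartheta+2/P\leq1-\gamma$. Put:
$$\tau=\mu^{1/P},\qquad\lambda_j=\tau^j,\qquad M_j=\tau^{1+j\vartheta}.$$
Split $v=(u,z)$, where $u$ is indexed by $\mathcal{N}$ and $z=(z^\eta)_{\eta\in\mathcal{E}}$.

\smallskip

{\bf 2. (Setting up the induction)} For $j=0\ldots P$ we construct $v_j=(u_j,z_j)$ and $D_j\simeq D+Q(v)-Q(v_j)$, with:
\begin{equation}\label{ind}
\|\nabla^{m+2}u_j\|_0\lesssim M_j\lambda_j^m,\qquad\|\nabla^mD_j\|_0\lesssim M_j^2\lambda_j^{m-2}.
\end{equation}
The last components will have the form:
$$z^\eta_j=z^\eta+\sum_{s<j}\psi^\eta_s,\qquad\psi^\eta_s=\frac{2a^\eta_s}{\lambda_{s+1}}\sin(\lambda_{s+1}\langle\eta,x\rangle),$$
with amplitudes obeying:
\begin{equation}\label{amp}
\|\nabla^ma^\eta_s\|_0\lesssim M_{s+1}\lambda_s^{m-1}\tau^{(m-2)_+}.
\end{equation}
We start from $v_0=v$ and $D_0=D$.

\smallskip

{\bf 3. (The codimensions in $\mathcal{N}$)} Given $v_j$, apply Proposition \ref{prop_modT} to the rescaled fields $M_j^{-1}\lambda_j^2u_j(\cdot/\lambda_j)$ and $M_j^{-2}\lambda_j^2D_j(\cdot/\lambda_j)$. After scaling back, we get $u_{j+1}$ with:
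$$D_j+Q(u_j)-Q(u_{j+1})\simeq\sum_\eta b_\eta\,\eta\otimes\eta+F_j,$$
where $\|\nabla^mF_j\|_0\lesssim M_{j+1}^2\lambda_{j+1}^{m-2}$ and:
\begin{align*}
\|\nabla^m(u_{j+1}-u_j)\|_0&\lesssim M_{j+1}\lambda_j^{m-2}\tau^{(m-2)_+},\\
\|\nabla^mb_\eta\|_0&\lesssim M_{j+1}^2\lambda_j^{m-2}\tau^{(m-2)_+}.
\end{align*}
This proves the first bound in (\ref{ind}) at $j+1$. Define:
$$a^\eta_j=\big(C'M_{j+1}^2\lambda_j^{-2}+b_\eta\big)^{1/2},$$
with $C'$ so large that the constant term is at least $2\|b_\eta\|_0$. Then (\ref{amp}) holds at $s=j$ by the chain rule, because $\sum_i(m_i-2)_+\leq(\sum_im_i-2)_+$. Also, $b_\eta\,\eta\otimes\eta\simeq(a^\eta_j)^2\eta\otimes\eta$.

\smallskip

{\bf 4. (The codimensions in $\mathcal{E}$)} Fix $\eta$ and omit it from the superscripts. Call a field $B$ {\em negligible} if $\|\nabla^mB\|_0\lesssim M_{j+1}^2\lambda_{j+1}^{m-2}$. To obtain the second bound in (\ref{ind}) at $j+1$, it suffices to show that:
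$$Q(z_{j+1})-Q(z_j)=Q(\psi_j)+\sum_{s<j}\nabla\psi_j\odot\nabla\psi_s+\nabla\psi_j\odot\nabla z$$
is $\simeq a_j^2\,\eta\otimes\eta$ plus a negligible field.

Write the sines as sums of exponentials. The terms of $Q(\psi_j)$ whose frequencies cancel add up to $a_j^2\,\eta\otimes\eta+\lambda_{j+1}^{-2}\nabla a_j\otimes\nabla a_j$. The second summand is negligible by (\ref{amp}). Every other term of $Q(\psi_j)$, and every term of $\nabla\psi_j\odot\nabla\psi_s$, has the form (\ref{id3}), with $|\lambda|=\lambda_{j+1}$, $|\lambda'|=\lambda_{s+1}$ for some $s\leq j$, and $|\Lambda|\geq\lambda_{j+1}/2$. The right hand side of (\ref{id3}) is then bounded by a constant times:
$$\frac1{\lambda_{j+1}^2}\Big(\frac{\lambda_{j+1}}{\lambda_{s+1}}|a_j||\nabla^2a_s|+|\nabla a_j||\nabla a_s|+\frac{\lambda_{s+1}}{\lambda_{j+1}}|a_s||\nabla^2a_j|\Big)\lesssim\frac{M_{j+1}M_{s+1}}{\lambda_{j+1}^2}.$$
Here we used (\ref{amp}) and $\lambda_{j+1}/\lambda_j=\lambda_{s+1}/\lambda_s$. By (\ref{amp}), each further derivative costs at most a factor $\lambda_{j+1}$, so these terms are negligible.

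Finally, $\nabla\psi_j\odot\nabla z\simeq-\psi_j\nabla^2z$ by (\ref{id1}). By (\ref{normal}) and (\ref{amp}):
$$\|\nabla^m(\psi_j\nabla^2z)\|_0\lesssim\tau M_{j+1}\lambda_{j+1}^{m-2},$$
which is negligible because $\tau\leq M_{j+1}$.

\smallskip

{\bf 5. (End of proof)} Put $\phi=v_P-v$ and $F=D_P$. We have $\|u_{j+1}-u_j\|_2\lesssim M_{j+1}$ and $\|\psi^\eta_j\|_2\lesssim\tau M_{j+1}$. Therefore:
$$\|\phi\|_2\lesssim\tau M_P=\mu^{\vartheta+2/P}\leq\mu^{1-\gamma},\qquad\|F\|_0\lesssim M_P^2\lambda_P^{-2}=\mu^{2(\vartheta+1/P-1)}\leq\mu^{-2\gamma}.$$
This completes the proof. \qed

\section{The stage in linear codimension and a proof of Theorem \ref{th_stage}(c)}\label{sec_slabs}

We first show that $4d$ codimensions can reproduce an arbitrary defect up to a second order error.

\begin{lemma}\label{lem_slabs}
Let $\|\nabla^mD\|_0\lesssim1$. For large $\sigma$ there are $\phi:\R^d\to\R^{4d}$ and $E$ with:
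$$D-Q(\phi)\simeq E,\qquad\|\nabla^m\phi\|_0\lesssim\sigma^{2m-2},\qquad\|\nabla^mE\|_0\lesssim\sigma^{m-2}.$$
\end{lemma}

\begin{proof}
{\bf 1. (Concentration on slabs)} Choose smooth $1$-periodic functions $\chi_1,\ldots,\chi_d$ with pairwise disjoint supports and $\int_0^1\chi_t^2=1$. Let $G_t$ be a periodic primitive of $1-\chi_t^2$. For $s\neq t$ put $\chi_{st}(x)=\chi_t(\sigma x_s)$ and $G_{st}(x)=G_t(\sigma x_s)$. Define:
$$D'=D-\sigma^{-2}\sum_{s<t}D_{st}\nabla^2(G_{st}G_{ts}).$$
By (\ref{id1}), $D-D'\simeq\sigma^{-2}\sum_{s<t}G_{st}G_{ts}\nabla^2D_{st}$, and this field obeys the bound required of $E$. The off-diagonal entries of $D'$ are:
$$D'_{st}=D_{st}\big(1-(1-\chi_{st}^2)(1-\chi_{ts}^2)\big)=\chi_{st}^2c_{st}+\chi_{ts}^2c_{ts},$$
where $c_{st}=D_{st}(1-\frac12\chi_{ts}^2)$.

\smallskip

{\bf 2. (The amplitudes)} Let:
$$a_{st}=\chi_{st}(C'+c_{st})^{1/2},\qquad a_s=\Big(C''+D'_{ss}-\sum_{t\neq s}(a_{st}^2+a_{ts}^2)\Big)^{1/2}.$$
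The constants $C',C''$ are independent of $\sigma$, and so large that all radicands are at least $1$. The derivatives of order $m$ of all these amplitudes are $\lesssim\sigma^m$. Comparing entries, we see that:
\begin{multline*}
\sum_{s\neq t}a_{st}^2(e_s+e_t)\otimes(e_s+e_t)+\sum_sa_s^2\,e_s\otimes e_s\\
=D'+C''\mathrm{Id}+2C'\sum_{s\neq t}\chi_{st}^2\,e_s\odot e_t .
\end{multline*}
The right hand side is $\simeq D'$, because $\chi_{st}$ depends only on $x_s$.

\smallskip

{\bf 3. (The spirals)} Identify $\R^{4d}$ with $\mathbb{C}^{2d}$. Let $\phi$ have the components:
$$\frac{\sqrt2}{\sigma^2}\sum_{t\neq s}a_{st}e^{\ii\sigma^2(x_s+x_t)}\qquad\mbox{and}\qquad\frac{\sqrt2}{\sigma^2}a_se^{\ii\sigma^2x_s},\qquad s=1\ldots d.$$
For fixed $s$, the functions $a_{st}$ have disjoint supports. For real $a$ one has:
$$Q\big(\sqrt2\,\sigma^{-2}ae^{\ii\sigma^2\langle\xi,x\rangle}\big)=a^2\xi\otimes\xi+\sigma^{-4}\nabla a\otimes\nabla a.$$
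Hence $Q(\phi)\simeq D'$ up to terms $\sigma^{-4}\nabla a\otimes\nabla a$, which obey the bound required of $E$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th_stage}(c).}
We may assume $k=4Nd$. Split $v=(v_0,\ldots,v_{N-1})$ into blocks with values in $\R^{4d}$. Put $\sigma=\mu^{1/(N+4)}$ and $\lambda_j=\sigma^{j+2}$. Starting from $D_0=D$, we construct fields $D_j$ with:
$$\|\nabla^mD_j\|_0\lesssim\sigma^4\lambda_j^{m-2}.$$
Given $D_j$ with $j<N$, apply Lemma \ref{lem_slabs} to $\sigma^{-4}\lambda_j^2D_j(\cdot/\lambda_j)$ and scale back. We get $D_j-Q(\phi_j)\simeq E_j$, with:
$$\|\nabla^m\phi_j\|_0\lesssim\sigma^4\lambda_{j+2}^{m-2},\qquad\|\nabla^mE_j\|_0\lesssim\sigma^4\lambda_{j+1}^{m-2}.$$
By (\ref{incr}):
$$D_j+Q(v_j)-Q(v_j+\phi_j)\simeq E_j+E_j',\qquad E_j'=\sum_n\phi_j^n\nabla^2v_j^n.$$
The block $v_j$ has not been modified before, so (\ref{normal}) gives $\|\nabla^mE'_j\|_0\lesssim\sigma^4\lambda_{j+2}^{m-2}$. We may thus set $D_{j+1}=E_j+E'_{j-1}$, with $E'_{-1}=0$.

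Let $\phi=(\phi_0,\ldots,\phi_{N-1})$. Summing over $j$, we get $D+Q(v)-Q(v+\phi)\simeq F\doteq D_N+E'_{N-1}$. Finally, $\|\phi\|_2\lesssim\sigma^4=\mu^{1-\gamma}$ and $\|F\|_0\lesssim\sigma^{-2N}=\mu^{-2\gamma}$. \qed

\section{The Nash-Kuiper scheme and a proof of Theorems \ref{th_main} and \ref{th_linear}}\label{sec_NK}

In each case of the two theorems, Theorem \ref{th_stage} applies with some $\gamma>\alpha$. For the last assertion of Theorem \ref{th_linear}, take $N=\lfloor4\alpha/(1-\alpha)\rfloor+1\leq4/(1-\alpha)$. The iteration follows \cite{CDS,Lew}. We give it in full, because we need the endpoint exponent and we have no bounds on $w$. Write $\mathcal{D}(A,v,w)=A-Q(v)-\sym\nabla w$. The parameters are chosen in the following order: $\mu$ large, then $\delta_0$ small, then $l_0$ small.

\smallskip

{\bf 1. (Reduction to a small defect)} By approximation in $\C^1$, we may assume that $v,w$ are smooth and compactly supported in $\R^d$. Let $\chi$ be a cut-off function, equal to $1$ near $\bar\omega$, with compact support on which $\mathcal{D}=\mathcal{D}(A,v,w)$ is positive definite. Replace $A$ by $Q(v)+\sym\nabla w+\chi^2\mathcal{D}$. This does not change $A$ near $\bar\omega$. The new $A$ has compact support, and by (\ref{range}) and Lemma \ref{lem_moll}:
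$$A\in\C^{0,\alpha}(\R^d),\qquad\|A-A_l\|_0\leq C_Al^{2\alpha}\quad\mbox{for } l\leq1.$$

Approximate $\mathcal{D}$ by a smooth field and use Nash's decomposition into primitive metrics \cite{Nash}. This shows that $\chi^2\mathcal{D}$ is uniformly within $\delta_0/2$ of a finite sum of terms $a^2\xi\otimes\xi$, with $a\in\C_c^\infty$ and $\xi$ constant. For each term in turn, put $t=\langle\xi,x\rangle$ and replace $(v,w)$ by:
$$v+\frac{2a}\lambda\sin(\lambda t)\,e_1,\qquad w-\frac{2a}\lambda\sin(\lambda t)\nabla v^1-\frac{a^2}{2\lambda}\sin(2\lambda t)\,\xi .$$
This adds $a^2\xi\otimes\xi+O(1/\lambda)$ to $Q(v)+\sym\nabla w$. Taking each $\lambda$ large, we reach smooth compactly supported fields $v_0,w_0$ with:
$$\|v_0-v\|_0+\|w_0-w\|_0\leq\epsilon/2,\qquad\|\mathcal{D}(A,v_0,w_0)\|_0\leq\delta_0 .$$

\smallskip

{\bf 2. (The iteration)} Put $\delta_n=\delta_0\mu^{-2\alpha n}$ and $l_n=l_0\mu^{-n}$. We construct smooth $v_n,w_n$ on $\R^d$ with:
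\begin{equation}\label{NK}
\|\mathcal{D}(A,v_n,w_n)\|_0\leq\delta_n,\qquad\|\nabla^2v_n\|_0\leq\delta_n^{1/2}/l_n .
\end{equation}
This holds at $n=0$ when $l_0$ is small. Assume it at $n$. Let $\bar A,\bar v,\bar w$ be the mollifications of $A,v_n,w_n$ at scale $l=l_n$. Then:
$$\bar D\doteq\mathcal{D}(\bar A,\bar v,\bar w)=\mathcal{D}(A,v_n,w_n)_l+Q(v_n)_l-Q(\bar v).$$
By Lemma \ref{lem_moll}, the fields $\delta_n^{-1/2}l^{-1}\bar v(l\,\cdot)$ and $\delta_n^{-1}\bar D(l\,\cdot)$ satisfy (\ref{normal}), with constants depending only on $d,k,m$. Let $\phi$ and $F$ be given by Theorem \ref{th_stage}, and put:
$$v_{n+1}=\bar v+\delta_n^{1/2}l\,\phi(\cdot/l).$$
By the definition of $\simeq$, there is a smooth $w_{n+1}$ with $\mathcal{D}(\bar A,v_{n+1},w_{n+1})=\delta_nF(\cdot/l)$. Consequently:
\begin{align*}
\|\mathcal{D}(A,v_{n+1},w_{n+1})\|_0&\leq\big(C\mu^{-2\gamma}+C_Al_0^{2\alpha}/\delta_0\big)\delta_n,\\
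\|\nabla^2v_{n+1}\|_0&\leq(1+C\mu^{1-\gamma})\,\delta_n^{1/2}/l_n .
\end{align*}
Since $\gamma>\alpha$, these bounds give (\ref{NK}) at $n+1$, provided that $\mu$ is large in terms of $d,k,\alpha,\gamma$ and that $l_0$ is small. Moreover:
\begin{equation}\label{inc}
l_n^{-1}\|v_{n+1}-v_n\|_0+\|\nabla(v_{n+1}-v_n)\|_0\leq C_\mu\delta_n^{1/2}.
\end{equation}

\smallskip

{\bf 3. (The limit $\tilde v$)} By (\ref{inc}), $v_n$ converges in $\C^1(\R^d)$ to some $\tilde v$, and $\|\nabla(\tilde v-v_n)\|_0\leq C_\mu\delta_n^{1/2}$. If $l_{n+1}<|x-y|\leq l_n$, then (\ref{NK}) gives:
$$|\nabla\tilde v(x)-\nabla\tilde v(y)|\leq C_\mu\delta_n^{1/2}=C_\mu\delta_0^{1/2}(l_n/l_0)^\alpha\leq C_\mu\delta_0^{1/2}(\mu/l_0)^\alpha|x-y|^\alpha .$$
Hence $\tilde v\in\C^{1,\alpha}(\R^d)$. The difference $\psi=\tilde v-v_0$ satisfies:
\begin{equation}\label{psi}
\|\psi\|_0\leq C_\mu\delta_0^{1/2}l_0,\qquad\|\nabla\psi\|_0\leq C_\mu\delta_0^{1/2}.
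\end{equation}

\smallskip

{\bf 4. (The limit $\tilde w$)} Fix an open ball $B\supset\bar\omega$ and $p>d$. By (\ref{NK}), the fields $\sym\nabla w_n$ converge uniformly to $E=A-Q(\tilde v)\in\C^{0,\alpha}$. By Korn's inequality, after subtracting infinitesimal rigid motions, $w_n$ converges in $W^{1,p}(B)$ to some $\tilde w$ with $\sym\nabla\tilde w=E$. This is (\ref{VK}). Since $\Delta\tilde w=2\,\mathrm{div}E-\nabla\mathrm{tr}E$, interior Schauder estimates give $\tilde w\in\C^{1,\alpha}_{loc}(B)$.

It remains to compare $\tilde w$ with $w_0$. The field $\hat w=\tilde w-w_0+(\nabla v_0)^T\psi$ satisfies:
$$\sym\nabla\hat w=\mathcal{D}(A,v_0,w_0)-Q(\psi)+\sum_n\psi^n\nabla^2v_0^n .$$
By (\ref{NK}) and (\ref{psi}), the right hand side is bounded by $C_\mu\delta_0$. We subtract one more infinitesimal rigid motion from $\tilde w$, and use the inequalities of Korn and Morrey. This gives $|\hat w|\leq C_{\mu,B}\,\delta_0$ in $B$, so that on $\bar\omega$:
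$$|\tilde v-v_0|+|\tilde w-w_0|\leq C_{\mu,B}\,\delta_0+C_\mu\delta_0^{1/2}l_0\,(1+\|\nabla v_0\|_0).$$
The right hand side is below $\epsilon/4$ when first $\delta_0$ and then $l_0$ is small enough. The proof is complete. \qed

\section{Obstructions and a proof of Theorem \ref{th_obstr}}\label{sec_obstr}

To a symmetric matrix field $B$ we associate the $1$-form:
$$\Gamma(B)=\sum_j(\partial_1B_{2j}-\partial_2B_{1j})\,\dd x_j .$$
For smooth $v$ and $w$, one computes:
\begin{align*}
\Gamma(\sym\nabla w)&=\tfrac12\,\dd(\partial_1w_2-\partial_2w_1),\\
\Gamma(Q(v))&=\tfrac12\sum_n\big(\partial_2v^n\,\dd\partial_1v^n-\partial_1v^n\,\dd\partial_2v^n\big).
\end{align*}
Now let $(v,w)$ be a $\C^{1,\alpha}$ solution of (\ref{VK}) on a ball, with $\alpha\leq1$. We work on a smaller concentric ball. Put $B^l=Q(v_l)+\sym\nabla w_l$ and $\rho^l=\Gamma(B^l-A_l)$. The formulas above show that:
\begin{equation}\label{curv}
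\dd\Gamma(A_l)+\dd\rho^l=\sum_{n=1}^k\dd(\partial_2v_l^n)\wedge\dd(\partial_1v_l^n).
\end{equation}
Since $B^l-A_l=Q(v_l)-Q(v)_l$, Lemma \ref{lem_moll} gives:
\begin{equation}\label{rho}
|\rho^l|\leq Cl^{2\alpha-1},\qquad|\dd\rho^l|\leq Cl^{2\alpha-2}.
\end{equation}

\smallskip

{\bf 1. (Proof of (i))} Let $A_{22}=x_1^2/2$, and let $A_{2,2j}=A_{2j,2}=x_1x_{2j-1}$ for $j=2\ldots k+1$. Let all other entries vanish. Then $A_l-A$ is constant, and:
$$\Omega\doteq\dd\Gamma(A_l)=\sum_{j=1}^{k+1}\dd x_{2j-1}\wedge\dd x_{2j},\qquad\mbox{so}\quad\Omega^{k+1}\neq0.$$
The right hand side of (\ref{curv}) is a sum of $k$ decomposable $2$-forms, so its $(k+1)$-st exterior power vanishes. Therefore:
$$\Omega^{k+1}=-\dd\Big(\rho^l\wedge\sum_{j=1}^{k+1}\binom{k+1}{j}(\dd\rho^l)^{j-1}\wedge\Omega^{k+1-j}\Big).$$
By (\ref{rho}), the form in parentheses is $O(l^{(2k+2)\alpha-(2k+1)})$. If $\alpha>\frac{2k+1}{2k+2}$, it tends to $0$ uniformly as $l\to0$. Then $\Omega^{k+1}=0$ in the sense of distributions, which is a contradiction.

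\smallskip

{\bf 2. (Proof of (ii))} Let $A=|x_1|^{r+\beta}e_2\otimes e_2$. Since $|\nabla^2v_l|\leq Cl^{\alpha-1}$, the formulas (\ref{curv}) and (\ref{rho}) give $|\partial_{11}(A_{22})_l|\leq Cl^{2\alpha-2}$ near the origin. On the other hand, by scaling:
$$\partial_{11}(A_{22})_l(ly)=l^{r+\beta-2}g(y),$$
where $g$ does not depend on $l$. The function $g$ is not identically zero, because the mollification of $|x_1|^{r+\beta}$ is even and unbounded, hence not affine. Fixing $y$ with $g(y)\neq0$ and letting $l\to0$, we obtain $2\alpha\leq r+\beta$. \qed

\end{document}
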